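\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim}{Claim}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.5em}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\sd}{\mathbin{\triangle}}

\title{The Range of the Hilton--Milner Theorem for Direct Products}
\author{Claude}
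\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the sets that have exactly $k_i$ points in the $i$th part of a ground set with parts of sizes $n_1,\dots,n_p$. Yao, Cao and Wang showed that their largest nontrivial $t$-intersecting subfamilies are of Hilton--Milner type once every $n_i$ exceeds a polynomial in $t$ and $\sum_i k_i$. For all sufficiently large $t$ and all $n_i>2k_i$, we determine exactly when this conclusion holds: it fails only if a Frankl family violates it. For such $t$ it therefore holds whenever $n_i>(t+3)k_i/2$, and the constant $(t+3)/2$ is best possible. For every $t\ge2$ we prove it under the condition $n_i>(t+1)k_i$.
\end{abstract}

\section{Introduction}

We write $[m]=\{1,\dots,m\}$, $A+x=A\cup\{x\}$ and $A-x=A\setminus\{x\}$. A family of sets is \emph{$t$-intersecting} if any two members, possibly equal, share at least $t$ points. It is \emph{nontrivial} if fewer than $t$ points belong to all its members.

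For $k$-subsets of a large set, the largest $t$-intersecting families are trivial by the Erd\H{o}s--Ko--Rado theorem \cite{EKR}. The largest nontrivial ones were found by Hilton and Milner \cite{HM} and Frankl \cite{F78}. Ahlswede and Khachatrian \cite{AK96,AK97} settled both questions for all parameters.

We consider the direct product version of these questions, studied by Frankl \cite{F96}. Let $X=X_1\mathbin{\dot\cup}\cdots\mathbin{\dot\cup}X_p$ with $|X_i|=n_i$. Fix integers $k_i\ge1$ with $n_i>2k_i$, and put
\[
K=\sum_ik_i,\qquad \cH=\{F\subseteq X:|F\cap X_i|=k_i\text{ for all }i\},\qquad \cH[A]=\{F\in\cH:A\subseteq F\}.
\]
A set $A$ is \emph{admissible} if $\cH[A]\neq\varnothing$. When $|T|=t$, the family $\cH[T]$ is a \emph{full $t$-star}.

\subsection{Hilton--Milner results}

There are two natural constructions. For a set $Z$ of size $t+2r$, the \emph{Frankl family} is
\[
\cA_r(Z)=\{F\in\cH:|F\cap Z|\ge t+r\}.
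\]
For disjoint sets $T,Y$ with $|T|=t$ and $|Y|\ge2$, let
\[
\cH^\times(T,Y)=\{F\in\cH:T\subseteq F,\ F\cap Y\ne\varnothing\}\cup\{F\in\cH:|F\cap T|=t-1,\ Y\subseteq F\}.
\]
Both families are $t$-intersecting. As in \cite{YCW}, the pair $(T,Y)$ is \emph{feasible} if every $T+y$ with $y\in Y$, and some $(T-x)\cup Y$ with $x\in T$, are admissible. In that case $\cH^\times(T,Y)$ is nontrivial. For $K\ge t+2$, let $H^\times$ be its largest size over all feasible pairs. We study the following assertion about a nontrivial $t$-intersecting family $\cF\subseteq\cH$:
\begin{equation}\label{eq:HM}\tag{HM}
|\cF|\le H^\times,\text{ with equality only if $\cF=\cH^\times(T,Y)$ for a feasible pair $(T,Y)$.}
\end{equation}

For $t=1$ and large parts, the inequality is due to Kwan, Sudakov and Vieira \cite{KSV}. Yao, Cao and Wang \cite[Theorem~1.5]{YCW} proved \eqref{eq:HM} for every $t$, provided that
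\[
\min_in_i>K\bigl(1+\max\{3t^2(K-t+1)^2,\ 2(t+1)(K-t+1)^3\}\bigr).
\]
They also computed $|\cH^\times(T,Y)|$ and, for $n_i\ge2k_i+2$, listed the pairs that can attain $H^\times$ \cite[Proposition~4.1 and Lemma~4.2]{YCW}. Wang, Wu and Zhang \cite{WWZ} then solved the case $t=1$ for all $n_i>2k_i$. For $k_1=\dots=k_p=1$ and equal part sizes, Hou and Hu \cite{HH} found the maximum for every $t$, extending work of Frankl and Nie.

When $t\ge2$, a Frankl family can have more than $H^\times$ members. Our first theorem says that, for large $t$, nothing else can go wrong.

\begin{theorem}\label{thm:range}
There is an absolute constant $t_0$ with the following property. Let $t\ge t_0$, $K\ge t+2$, and $n_i>2k_i$ for all $i$. Then \eqref{eq:HM} holds for every nontrivial $t$-intersecting subfamily of $\cH$ if and only if it holds for every nontrivial Frankl family.
\end{theorem}

The size of $\cA_r(Z)$ is an explicit function of $r$ and the numbers $|Z\cap X_i|$, so this determines the exact range of \eqref{eq:HM} for $t\ge t_0$. Our second theorem gives linear thresholds that involve neither $K$ nor $p$.

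\begin{theorem}\label{thm:linear}
Let $t\ge2$ and $K\ge t+2$. Then \eqref{eq:HM} holds for every nontrivial $t$-intersecting subfamily of $\cH$ in each of the following cases:
\begin{enumerate}
\item $n_i>(t+1)k_i$ for all $i$;
\item $t\ge t_0$ and $n_i>\frac{t+3}2k_i$ for all $i$.
\end{enumerate}
\end{theorem}

There is no $t\ge2$ for which a constant smaller than $(t+3)/2$ suffices. Indeed, let $p=1$, let $k_1$ be large, and let $n_1$ be the largest integer below $(k_1-t+1)(t+3)/2$. By \cite{AK97}, the nontrivial family $\cA_2(Z)$ is a maximum $t$-intersecting family. It contains no $\cH[A]$ with $|A|=t+1$, so it violates \eqref{eq:HM}.

We do not compute $t_0$. For $2\le t<t_0$, our results leave the best constant between $(t+3)/2$ and $t+1$. Nor do we determine the maximum in general when \eqref{eq:HM} fails.

\subsection{An Erd\H{o}s--Ko--Rado result}

After their Theorem~1.1, Yao, Cao and Wang \cite{YCW} ask for the sharp conditions under which all maximum $t$-intersecting families in a union of layers are stars. We answer this for one layer, $n_i>2k_i$ and large $t$.

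\begin{corollary}\label{cor:EKR}
Under the hypotheses of Theorem~\ref{thm:range}, every maximum $t$-intersecting subfamily of $\cH$ is a full $t$-star if and only if every nontrivial Frankl family is smaller than the largest full $t$-star.
\end{corollary}

The proofs build on the generating set method of \cite{AK96,AK97}, which was adapted to direct products in \cite{WWZ,YCW}. The main obstacle is that a shift between different parts leaves $\cH$. We overcome it by replacing one point with an independent coordinate whose bias keeps the size of the extremal family unchanged. That coordinate can be shifted into other parts and then removed.

Section~\ref{sec:gen} reduces the problem to families with at most one generator of size $t+1$, and Section~\ref{sec:support} studies their supports. Theorem~\ref{thm:linear}(i) is proved in Section~\ref{sec:all}, and the remaining results in Section~\ref{sec:large}.

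\section{Generators of maximum nontrivial families}\label{sec:gen}

From now on $t\ge2$ and $K\ge t+2$. Put $N_i=n_i-k_i$ and $A_i=A\cap X_i$. A nontrivial $t$-intersecting subfamily of $\cH$ of maximum size is called \emph{optimal}. Such a family is inclusion-maximal among the $t$-intersecting subfamilies of $\cH$.

Write $X_i=\{x_{i,1},\dots,x_{i,n_i}\}$. A set is \emph{initial} if it meets each part in an initial segment. The shift $S_{xy}$ replaces each member $F$ having $y\in F$ and $x\notin F$ by $F-y+x$, unless that set is already present. It preserves the size of a family, $t$-intersection, and the property of being an upset. A family is \emph{shifted} if it is fixed by $S_{xy}$ whenever $x$ precedes $y$ in one part.

\subsection{Reduction to shifted families}

\begin{lemma}\label{lem:shift}
If $\cF$ is optimal and $x,y$ lie in one part, then $S_{xy}(\cF)$ is optimal.
\end{lemma}

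\begin{proof}
Suppose that $S_{xy}(\cF)\subseteq\cH[T]$ with $|T|=t$. Then $x\in T$, $y\notin T$, and every member of $\cF$ contains $T$ or $T'=T-x+y$. Let $V$ consist of the sets $P\subseteq X\setminus(T+y)$ with $T\cup P\in\cH$, and join disjoint members of $V$. This graph is a direct product of connected nonbipartite Kneser graphs, so it is connected \cite{Wei}. It is also regular and edge-transitive. By a theorem of Watkins \cite{Wat}, the vertex connectivity of such a graph equals its degree.

The sets $V_1=\{P\in V:T\cup P\in\cF\}$ and $V_2=\{P\in V:T'\cup P\in\cF\}$ are nonempty because $\cF$ is nontrivial. They are disjoint because $S_{xy}(\cF)\subseteq\cH[T]$, and no edge joins them because $\cF$ is $t$-intersecting. Hence, for a fixed $P_0\in V$,
\[
|V_1|+|V_2|\le|\{P\in V:P\cap P_0\ne\varnothing\}|.
\]
Therefore $\cH^\times(T,P_0+y)$ has at least $|\cF|$ members containing $T$, and it also contains $T'\cup P_0$. It is nontrivial, since it contains $\cH[T+z]$ for each of the $K-t\ge2$ points $z\in P_0$. This contradicts optimality.
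\end{proof}

The next proof adapts the orbit argument of \cite[Lemma~3.2]{YCW}.

\begin{lemma}\label{lem:unshift}
Let $\cF\subseteq\cH$ be $t$-intersecting, let $x,y$ lie in one part, and let $\sigma$ be the transposition $(x\,y)$. If $\cM=S_{xy}(\cF)$ equals $\cH^\times(T,Y)$ for a feasible pair, then $\cF=\cM$ or $\cF=\sigma\cM$.
\end{lemma}

\begin{proof}
Each member of $\cD=\cM\setminus\sigma\cM$ contains $x$ and avoids $y$. The family $\cF$ consists of $\cM\cap\sigma\cM$ together with exactly one of $F,\sigma F$ for each $F\in\cD$. Join two sets if they share exactly $t$ points. Adjacent members of $\cD$ must make the same choice, so it suffices to prove that $\cD$ is connected.

Let $A,B$ be admissible, with $|A\cap B|=t$, $x\in A\cap B$ and $y\notin A\cup B$. Let $\cD(A,B)$ consist of the members of $\cH$ that meet $E=(A\cup B)+y$ in $A$ or in $B$. For every $i$,
\[
|E_i|+(k_i-|A_i|)+(k_i-|B_i|)\le2k_i<n_i.
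\]
Thus two sets of one kind that differ by at most one exchange have a common neighbor of the other kind. It follows that $\cD(A,B)$ is connected.

If $\cD\ne\varnothing$, then either $x\in Y$ and $y\notin T\cup Y$, or $x\in T$ and $y\notin T$. Put $Y'=\{x\}$ in the first case and $Y'=Y-y$ in the second. By the definition of $\cH^\times(T,Y)$, the family $\cD$ is the union of
\begin{itemize}
\item the families $\cD(T+z,T+z')$ with distinct $z,z'\in Y'$, and
\item if $y\notin Y$, the families $\cD(T+z,(T-u)\cup Y)$ with $z\in Y'$, $u\in T-x$ and $(T-u)\cup Y$ admissible.
\end{itemize}
Since $|Y_i|\le k_i$, for each $z\in Y'$ some member of $\cH$ meets $(T\cup Y)+y$ exactly in $T+z$. It lies in every listed family involving $T+z$. Hence the union is connected.
\end{proof}

\subsection{Traces and exchanges}

Let $\cF$ be optimal and shifted. A \emph{generator} is an admissible set $A$ with $\cH[A]\subseteq\cF$. Any two admissible sets $A,B$ extend to members of $\cH$ with intersection $A\cap B$. Hence generators pairwise share at least $t$ points, and each has more than $t$ points. By maximality, an admissible set that meets every member of $\cF$ in at least $t$ points is a generator. By shiftedness, moving a point of a generator to an earlier free position in its part gives a generator.

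Let $Q_i=\{x_{i,1},\dots,x_{i,m_i}\}$ be the shortest initial segment such that $\cF$ is invariant under all permutations of $X_i\setminus Q_i$. Call $Q=\bigcup_iQ_i$ the \emph{support}, and put $y_i=x_{i,m_i}$ if $m_i\ge1$. The \emph{traces} $F\cap Q$ with $F\in\cF$ form a family $\cG$. Each trace is a generator, because every member of $\cH[F\cap Q]$ arises from $F$ by such permutations and by moves to earlier positions. Consequently $A\cap Q$ is a generator whenever $A$ is, and all generators of size $t+1$ lie in $Q$. Put
\[
w(A)=|\{F\in\cH:F\cap Q=A\}|=\prod_i\binom{n_i-m_i}{k_i-|A_i|}\qquad(A\subseteq Q).
\]
All weights are extended additively to families, so that $|\cF|=w(\cG)$.

Fix $y=y_j$, and write $m,k,n,N$ for $m_j,k_j,n_j,N_j$. Let $\cP$ consist of the traces $A$ such that $A-y$ is not a generator. The minimality of $m$ gives $\cP\ne\varnothing$. Join two members of $\cP$ if they share exactly $t$ points. Each $A\in\cP$ has a neighbor, namely any trace meeting $A-y$ in fewer than $t$ points. Adjacent sets $A,B$ satisfy
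\begin{equation}\label{eq:cover}
A_j\cup B_j=Q_j,\qquad\text{and hence}\qquad|A_j|+|B_j|\ge m+1,
\end{equation}
since otherwise some generator $A-y+u$ meets $B$ in $t-1$ points. We also have
\begin{equation}\label{eq:ratio}
\frac{w(A-y)}{w(A)}=\frac{N-m+|A_j|}{k-|A_j|+1}\qquad(A\in\cP).
\end{equation}

Write $\Gamma(\cI)$ for the set of neighbors of $\cI$, and $\cI^-=\{A-y:A\in\cI\}$. For an independent set $\cI\subseteq\cP$, obtain $\cF(\cI)$ from $\cF$ by deleting the members with trace in $\Gamma(\cI)$ and adding $\cH[A-y]$ for all $A\in\cI$. This family is $t$-intersecting, it contains $\cH[E]$ for every generator $E\subseteq Q-y$, and
\begin{equation}\label{eq:exchange}
|\cF(\cI)|\ge|\cF|+w(\cI^-)-w(\Gamma(\cI)).
\end{equation}

\begin{lemma}\label{lem:hall}
Let $v,r$ be positive functions on the vertices of a finite graph with at least one vertex, and suppose that $r(A)r(B)\ge1$ on every edge. Then some nonempty vertex set $\cI$ satisfies $\sum_{A\in\cI}r(A)v(A)\ge v(\Gamma(\cI))$. If $r(A)r(B)>1$ on every edge, the inequality can be made strict.
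\end{lemma}

\begin{proof}
For $\xi>0$ let $\cI_\xi=\{A:r(A)^{-1/2}\ge\xi\}$. Each $B\in\Gamma(\cI_\xi)$ has $r(B)^{1/2}\ge\xi$. Therefore
\[
\int_0^\infty\sum_{A\in\cI_\xi}r(A)v(A)\,d\xi=\sum_Ar(A)^{1/2}v(A)\ge\int_0^\infty v(\Gamma(\cI_\xi))\,d\xi,
\]
and some nonempty $\cI_\xi$ works. For the last assertion, replace $r$ by $(1-\delta)r$ with small $\delta>0$.
\end{proof}

\begin{lemma}\label{lem:bip}
If $\cP$ is partitioned into two independent sets, then $|\cF(\cI)|>|\cF|$ for some subset $\cI$ of one of them.
\end{lemma}

\begin{proof}
Let $r(A)$ be the ratio \eqref{eq:ratio}. For adjacent $A,B$, \eqref{eq:cover} gives
\[
r(A)r(B)\ge\frac{(N-|B_j|+1)(N-|A_j|+1)}{(k-|A_j|+1)(k-|B_j|+1)}>1.
\]
Lemma~\ref{lem:hall} yields $\cI$ with $w(\cI^-)>w(\Gamma(\cI))$. Its intersection with one of the two sides has the same property. Now apply \eqref{eq:exchange}.
\end{proof}

Call a shifted optimal family \emph{exceptional} if it has at most one generator of size $t+1$.

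\begin{proposition}\label{prop:two}
A shifted optimal family that is not exceptional equals $\cH^\times(T,Y)$ for a feasible pair, and its support is $T\cup Y$. If no exceptional family exists, then \eqref{eq:HM} holds for all nontrivial $t$-intersecting families.
\end{proposition}

\begin{proof}
Two generators of size $t+1$ meet in a $t$-set $T$. Let $Y$ be the set of all $z$ such that $T+z$ is a generator. A generator not containing $T$ contains $Y$ and $t-1$ points of $T$. Such a generator exists, so $(T,Y)$ is feasible. Moreover, $T\cup Y$ is the union of all generators of size $t+1$, and is therefore an initial subset of $Q$.

Suppose that $Q\ne T\cup Y$, and choose $y=y_j\notin T\cup Y$. Let $\cP_1$ consist of the members of $\cP$ containing $T$, and put $\cP_2=\cP\setminus\cP_1$. Both are independent, so we may take $\cI$ as in Lemma~\ref{lem:bip}. The family $\cF(\cI)$ contains $\cH[T+z]$ for all $z\in Y$. It also has a member not containing $T$. This is clear if $\cI\subseteq\cP_2$. If $\cI\subseteq\cP_1$, then $T+y$ is admissible but is not a generator. Hence some member of $\cF$ misses both $y$ and a point of $T$, and this member survives. Thus $\cF(\cI)$ is nontrivial and larger than $\cF$, a contradiction.

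So $Q=T\cup Y$. Since $T$ is not a trace, $\cF\subseteq\cH^\times(T,Y)$, and equality holds by optimality. The second assertion now follows from Lemmas~\ref{lem:shift} and~\ref{lem:unshift}.
\end{proof}

\section{The support of an exceptional family}\label{sec:support}

Suppose that exceptional families exist, and let $\cF$ be one for which $|Q|$ is smallest. Let $C$ be its generator of size $t+1$, with $C=\varnothing$ if there is none. The set $C$ is initial and differs from $Q$, so some $y_j$ lies outside $C$. For this point, two adjacent members of $\cP$ both have size at least $t+2$. Hence
\begin{equation}\label{eq:t4}
|Q|\ge t+4.
\end{equation}

\begin{lemma}\label{lem:mk}
The support $Q$ is admissible.
\end{lemma}

\begin{proof}
Suppose that $m>k$ in the part $X_j$. We first show that $\cF(\cI)$ is nontrivial for every nonempty independent $\cI\subseteq\cP$. Otherwise all its members contain a $t$-set $T$. Then $T\subseteq A-y$ for $A\in\cI$, so $|T_j|\le k-1$. Let $B$ be a trace not containing $T$. Then $B\in\cP$ and $Q_j\setminus B\ne\varnothing$. For each $z\in Q_j\setminus B$, the generator $B-y+z$ contains $T$. Thus $Q_j\setminus B=T\setminus B$ is a single point. It follows that $T+u$ is a generator for each of the at least two points $u\in Q_j\setminus T$, which is impossible.

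By \eqref{eq:ratio} and \eqref{eq:exchange}, every independent $\cI$ therefore satisfies
\begin{equation}\label{eq:mk}
\sum_{A\in\cI}\frac{n-m+1}{k-|A_j|+1}\,w(A)=w(\cI)+w(\cI^-)\le w(\cP).
\end{equation}
By \eqref{eq:cover}, we have $m+1-k\le|A_j|\le k$ for $A\in\cP$. Choose $u\in Q_j-y$ uniformly at random. Independently choose an integer $c\le m/2$ such that
\[
\Pr(c\le z)=\frac{(m-1)(z+k+1-m)}{z(2k-m+1)}\qquad\text{for all integers }z\text{ with }m-k\le z\le\frac{m-1}2.
\]
This is possible because the right side is positive, nondecreasing in $z$, and equal to $1$ at $z=(m-1)/2$. Put $A\in\cP$ into $\cI$ if $|A_j|\le c$, or if $|A_j|\le m-c$ and $u\notin A$. By \eqref{eq:cover}, $\cI$ is independent.

Let $a=|A_j|$. If $a>m/2$, then $\Pr(A\in\cI)=\frac{m-a}{m-1}\Pr(c\le m-a)$. If $a\le m/2$, then $\Pr(A\notin\cI)=\frac{a-1}{m-1}\Pr(c\le a-1)$. In both cases $\Pr(A\in\cI)=(k-a+1)/(2k-m+1)$. Averaging \eqref{eq:mk} gives $n\le2k$, a contradiction.
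\end{proof}

On an admissible ground set, nontriviality can be replaced by a condition on sizes.

\begin{lemma}\label{lem:adm}
Let $U$ be admissible, and let $\cK\subseteq2^U$ be $t$-intersecting with no member of size $t$. Then $\bigcup_{A\in\cK}\cH[A]$ has at most $|\cF|$ members, and it is optimal if equality holds.
\end{lemma}

\begin{proof}
If $\cK$ is nontrivial, so is the union. Otherwise all members of $\cK$ contain a $t$-set $T$. For $F\in\cH[U]$, the union is then a proper subfamily of the nontrivial family $\cH^\times(T,F\setminus T)$.
\end{proof}

By Lemma~\ref{lem:mk}, $w$ is positive on $2^Q$, and $\cG$ is an upset. Fix $y=y_j$. For any $t$-intersecting upset $\cK\subseteq2^Q$ without $t$-sets, put $\cP(\cK)=\{A\in\cK:A-y\notin\cK\}$, with adjacency as before. Thus $\cP(\cG)=\cP$. If $\cI\subseteq\cP(\cK)$ is independent and contains no $(t+1)$-set, then Lemma~\ref{lem:adm} applies to $(\cK\setminus\cP(\cK))\cup\cI\cup\cI^-$ and gives
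\begin{equation}\label{eq:drop}
w(\cK\setminus\cP(\cK))+w(\cI)+w(\cI^-)\le|\cF|.
\end{equation}

Let $Q^*=\{x_{i,s}:i\in[p],\ s\le k_i\}$, so that $Q\subseteq Q^*$. For points of $Q^*$, and for parts with $m_j\ge1$, define
\[
q(x_{i,s})=\frac{k_i-s+1}{N_i},\qquad \tau_j=\frac{k_j-m_j+1}{N_j-m_j+1},\qquad \varrho_j=\frac{w(\cP)}{w(\cP^-)},
\]
where $\cP$ is taken at $y_j$. Note that $q(y_j)\le\tau_j\le k_j/N_j<1$.

\begin{lemma}\label{lem:tau}
We have $\varrho_j\le\tau_j$, and $q(x)\le\tau_j$ for every $x\in Q^*\setminus Q$.
\end{lemma}

\begin{proof}
For $u\in Q_j-y$, the members $A$ of $\cP$ avoiding $u$ form an independent set. None has size $t+1$, since $A-y+u$ would be a second generator of that size. Apply \eqref{eq:drop} with $\cK=\cG$, and sum over $u$. Using \eqref{eq:ratio}, we obtain
\[
(m-1)w(\cP)\ge\sum_{A\in\cP}(m-|A_j|)\bigl(w(A)+w(A-y)\bigr)=Nw(\cP)-(k-m+1)w(\cP^-).
\]
This is the first assertion.

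For the second we may assume that $x=x_{i,m_i+1}$ with $i\ne j$. Rename $y$ as $x$ in $\cG$. Among the members of $\cH$ with a given intersection with $Q-y$, a proportion of at least $q(x)/(1+q(x))$ contain $x$. Lemma~\ref{lem:adm} therefore gives $\frac{q(x)}{1+q(x)}(w(\cP)+w(\cP^-))\le w(\cP)$, that is, $q(x)\le\varrho_j$.
\end{proof}

We now come to the shift between parts. For a point $x=x_{i,s}\in Q-y$, put $m'=|Q_i-y|$. Call $x$ \emph{heavy} with respect to $y=y_j$ if
\begin{equation}\label{eq:heavy}
\frac{k_i-m'+1}{N_i}\cdot\frac{k_i-s+1}{N_i-m'+s}\ge\tau_j^2 .
\end{equation}
Since $k_i<N_i$, the left side does not increase when $m'$ is replaced by $m_i$. In particular, it is at least $q(y_i)q(x)$.

\begin{proposition}\label{prop:heavy}
Let $h$ be the number of heavy points with respect to $y=y_j$.
\begin{enumerate}
\item If $C=\varnothing$ and $\tau_j<1/t$, then $h\le t-1$.
\item If $C=\varnothing$, then $h-t\le2\tau_jh$.
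\item If $C\ne\varnothing$ and $y\notin C$, then every heavy point lies in $C$.
\item If $y\in C$, then the parts $X_i$ with $q(y_i)>\tau_j$ together contain at most one point of $Q\setminus C$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $\varrho=\varrho_j$. For $E\subseteq Q-y$ define
\[
v(E)=\frac{w(E)+w(E+y)}{1+\varrho},\qquad v(E+y)=\varrho\,v(E).
\]
The weights $v$ and $w$ agree on each pair $\{E,E+y\}$, and the choice of $\varrho$ gives $v(\cG)=w(\cG)=|\cF|$. Inequality \eqref{eq:drop} becomes
\begin{equation}\label{eq:vdrop}
v(\cK)-v(\cP(\cK))+(1+1/\varrho)\,v(\cI)\le|\cF|.
\end{equation}
Let $x\in Q_i-y$, and let $A$ contain $y$, avoid $x$, and miss exactly $z$ other points of $Q_i-y$. With $\kappa=k_i-m'+1$, we have
\begin{equation}\label{eq:move}
\frac{v(A-y+x)}{v(A)}=\frac{\rho(z)}{\varrho},\qquad\text{where }\rho(z)=\frac{\kappa+z}{N_i-z}.
\end{equation}

Assume first that $y\notin C$. Consider the $t$-intersecting families $\cK\subseteq2^Q$ whose members of size at most $t+1$ are exactly those of $\cG$. Choose $\cK$ with $v(\cK)$ largest and, subject to this, with as many members avoiding $y$ as possible. Shifts inside the sets $Q_i-y$ preserve all these conditions, so we may assume that $\cK$ is shifted inside each of them. Clearly $\cK$ is an upset and $v(\cK)\ge|\cF|$.

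The family $\cP'=\cP(\cK)$ is nonempty. Otherwise $w(\cK)=v(\cK)$, and by Lemma~\ref{lem:adm} the family $\{F\in\cH:F\cap Q\in\cK\}$ is optimal. It is shifted, its support lies in $Q-y$, and its generators of size $t+1$ belong to $\cK$. This contradicts the choice of $\cF$. Now \eqref{eq:vdrop} shows that
\begin{equation}\label{eq:indep}
v(\cI)\le\frac{\varrho}{1+\varrho}\,v(\cP')\qquad\text{for every independent }\cI\subseteq\cP'.
\end{equation}

\begin{claim}
If $x$ is heavy, then the members of $\cP'$ avoiding $x$ form an independent set.
\end{claim}

\begin{proof}
Let $x=x_{i,s}$. It suffices to show that
$\cD=\{A\in\cK:y\in A,\ x\notin A,\ A-y+x\notin\cK\}$
is empty. Suppose not, and join members of $\cD$ that share exactly $t$ points. Since $\cK$ is shifted inside $Q_i-y$, adjacent sets share none of the $e=m'-s$ points following $x$ there. Their parameters $z,z'$ in \eqref{eq:move} thus satisfy $z+z'\ge e$. The function $\rho$ is increasing, and for $z+z'=e$ we have
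\[
\rho(z)\rho(z')=\frac{\kappa(\kappa+e)+zz'}{N_i(N_i-e)+zz'}\ge\frac{\kappa(\kappa+e)}{N_i(N_i-e)}\ge\tau_j^2\ge\varrho^2,
\]
where the first inequality uses $\kappa+e<N_i$. By Lemma~\ref{lem:hall}, some nonempty $\cI\subseteq\cD$ satisfies $\sum_{A\in\cI}v(A-y+x)\ge v(\Gamma(\cI))$.

Delete $\Gamma(\cI)$ from $\cK$, and add the sets $A-y+x$ with $A\in\cI$. The new sets are pairwise $t$-intersecting. If $B\in\cK$ meets $A-y+x$ in fewer than $t$ points, then $y\in B$, $x\notin B$ and $|A\cap B|=t$. Hence $B-y+x\notin\cK$, and $B$ has been deleted. The new family is therefore $t$-intersecting. It has the same members of size at most $t+1$, weight at least $v(\cK)$, and more members avoiding $y$. This is a contradiction.
\end{proof}

(i) Suppose that $t$ heavy points are given. As in \cite[Lemma~2.5]{YCW}, color each member of $\cP'$ by the first of them that it misses, with an extra color if it misses none. The first $t$ classes are independent by the Claim, and the members of the last class share $t+1$ points. Then \eqref{eq:indep} gives $\varrho\ge1/t$, contrary to Lemma~\ref{lem:tau}.

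(ii) We may assume that $h>t$. Adjacent members of $\cP'$ share at most $t-1$ heavy points. Hence the members missing at most $(h-t)/2$ heavy points form an independent set, and the others have total weight at least $v(\cP')/(1+\varrho)$. Summing \eqref{eq:indep} over the $h$ independent sets of the Claim gives $(h-t)/2\le\varrho h$.

(iii) Every member of $\cK$ contains at least $t$ points of $C$. So adjacent members of $\cP'$ share $y$, $t-1$ points of $C$, and nothing else. A heavy point outside $C$ would lie in exactly one end of each edge. Then $\cP'$ would be bipartite, contrary to \eqref{eq:indep} and $\varrho<1$.

(iv) Now let $y\in C$, and suppose that $x,x'$ are two such points. Put $\cK=S_{x'y}(S_{xy}(\cG))$. By \eqref{eq:move}, every set that moves gains weight. Since $C$ moves, $v(\cK)>|\cF|$. The only $(t+1)$-set in $\cK$ is $C-y+x$, and $\cK$ is fixed by $S_{x'y}$. As in (iii), the point $x'$ splits $\cP(\cK)$ into two independent sets. The heavier one violates \eqref{eq:vdrop}.
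\end{proof}

\begin{lemma}\label{lem:many}
Suppose that $\tau_i\ge\tau_j$. If $n_i\ge3k_i$, then at least a third of the points of $Q_i-y_j$ are heavy. If $n_i\ge4k_i$, then at least half of them are.
\end{lemma}

\begin{proof}
Put $\mu=m'-1$, $\kappa=k_i-\mu$ and $e=m'-s$. Since $\kappa/(N_i-\mu)\ge\tau_i$, the point $x_{i,s}$ is heavy if $(\kappa+e)(N_i-\mu)^2\ge\kappa N_i(N_i-e)$. This is equivalent to
\[
e\bigl((N_i-\mu)^2+\kappa N_i\bigr)\ge\kappa\mu(2N_i-\mu).
\]
For $n_i\ge3k_i$, the bracket is at least $N_i(n_i-3\mu)\ge N_in_i\kappa/k_i$. So it suffices that $e\ge2\mu k_i/n_i$. This holds for $s\le(m'+2)/3$, and also for $s\le(m'+1)/2$ when $n_i\ge4k_i$.
\end{proof}

\section{Proof of Theorem \ref{thm:linear}(i)}\label{sec:all}

We use the complete intersection theorem in two forms. First, a $t$-intersecting family of $\ell$-subsets of $[m]$ is no larger than the largest of the families $\{A\in\binom{[m]}\ell:|A\cap[t+2r]|\ge t+r\}$ with $t+2r\le m$ \cite{AK97}. Second, under the product measure with bias $2/(t+3)$, the family $\{A\subseteq[m]:|A\cap[t+2]|\ge t+1\}$ has the largest measure among all $t$-intersecting subfamilies of $2^{[m]}$; see \cite{Fil}.

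\begin{lemma}\label{lem:poly}
Let $t\ge5$, $0\le d\le t-3$ and $\gamma=(1-1/t)^2$. Let $\cK\subseteq2^{[t+2+d]}$ be $t$-intersecting, with all members of size at least $t+2$. Then
\[
f(\theta):=\sum_{A\in\cK}\theta^{|A|-t-2}\le(t+1)^2(1+\gamma\theta)^d\qquad\text{for }0<\theta\le\frac2{t+1}.
\]
\end{lemma}

\begin{proof}
Adding a free point multiplies $f$ by $1+\theta$, so we may assume that $d=t-3$. The constant coefficient of $f$ is at most
\[
\max\left\{\tbinom{t-1}2,\ (t+2)(t-3)+1,\ \tbinom{t+4}2\right\}\le(t+1)^2.
\]
For $t\ge10$, the linear coefficient is at most
\[
\max\left\{\tbinom{t-1}3,\ (t+2)\tbinom{t-3}2+t-3,\ \tbinom{t+4}2(t-5)+t+4,\ \tbinom{t+6}3\right\}\le0.6t^3\le(t+1)^2\gamma d.
\]
Put $\ell=1$ if $t\le9$, and $\ell=2$ otherwise. Let $P$ be the sum of the terms of degree at most $\ell$ in $(1+\gamma\theta)^d$. By the bounds above, $(f(\theta)-(t+1)^2P(\theta))/\theta^\ell$ is nondecreasing. So it suffices to prove $f(2u)\le(t+1)^2P(2u)$ for $u=1/(t+1)$. The measure version gives
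\[
\frac{f(2u)}{(t+1)^2}\le\frac{1+u+2u^2}{2}\,(1+2u)^{t-3}.
\]
For $t=5,6,7,8,9$, the right side is below $1.09$, $1.26$, $1.42$, $1.55$, $1.68$ respectively, while $P(2u)$ exceeds $1.42$, $1.59$, $1.73$, $1.85$, $1.94$.

For $t\ge10$, the right side is at most $\frac12e^{2-6.8u}$. In this range $1-4u\ge e^{-5u}$, $1-5u\ge e^{-7u}$ and $\gamma\ge e^{-2.5u}$. By the AM--GM inequality,
\[
P(2u)=1+2\gamma(1-4u)+2\gamma^2(1-4u)(1-5u)\ge5e^{-9.8u}.
\]
This is enough, because $2+3u<\ln10$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:linear}(i)]
By Proposition~\ref{prop:two}, it suffices to rule out the family $\cF$ of Section~\ref{sec:support}. We have $\tau_i\le k_i/N_i<1/t$ for all $i$.

Suppose that $C\ne\varnothing$, and take $y_j\notin C$. Each member of $\cP$ misses exactly one point of $C$, and this partitions $\cP$ into $t+1$ independent sets. Then \eqref{eq:drop} gives $\varrho_j\ge1/t$, contrary to Lemma~\ref{lem:tau}. Hence $C=\varnothing$.

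Choose $j$ with $\tau=\tau_j$ smallest. By Proposition~\ref{prop:heavy}(i), at most $t-1$ points are heavy. Lemma~\ref{lem:many} gives $|Q|\le4$ if $t=2$, and $|Q|\le2t-1$ if $t\ge3$. By \eqref{eq:t4}, it follows that $t\ge5$ and $|Q|=t+2+d$ with $d\le t-3$.

When $|A_i|$ increases from $s-1$ to $s$, the weight $w(A)$ is multiplied by
\[
\vartheta(x_{i,s})=\frac{k_i-s+1}{N_i-m_i+s}\ge q(y_i)\ge(1-1/t)\tau,
\]
and this factor decreases with $s$. Let $Z$ consist of $t+2$ points of $Q$ with the largest values of $\vartheta$, and let $\theta$ be the least of these values. Then $w(A)\le w(Z)\theta^{|A|-t-2}$ for all $A\subseteq Q$.

Some $x\in Z-y_j$ is not heavy. If $x\in X_i$, then $q(y_i)\vartheta(x)<\tau^2$. Therefore $\theta<\tau/(1-1/t)<2/(t+1)$, and $\vartheta\ge\gamma\theta$ throughout $Q$. Lemma~\ref{lem:poly} yields
\[
|\cF|\le(t+1)^2w(Z)(1+\gamma\theta)^d\le(t+1)^2\sum_{Z\subseteq A\subseteq Q}w(A)=(t+1)^2|\cH[Z]|.
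\]
However, the nontrivial family $\cA_1(Z)$ has size
\[
|\cH[Z]|\Bigl(1+\sum_i\frac{|Z_i|N_i}{k_i-|Z_i|+1}\Bigr)>\bigl(1+t(t+2)\bigr)|\cH[Z]|.
\]
This contradicts the optimality of $\cF$.
\end{proof}

\section{The nontrivial intersection problem for large $t$}\label{sec:large}

In this section $t$ is sufficiently large, and all implied constants are absolute. An exceptional family can exist only if $K\ge t+4$, by \eqref{eq:t4} and Lemma~\ref{lem:mk}. We assume this inequality in the next two subsections.

\subsection{The critical parameter}

For $s\le k_i$ put $\alpha(x_{i,s})=(k_i-s+1)/(n_i-s+1)$. Then $\alpha(x)\le q(x)\le2\alpha(x)$. Along each part, $\alpha$ decreases by a factor of at most $2$ at each step. For admissible $A$,
\[
|\cH[A]|=|\cH|\prod_i\prod_{s\le|A_i|}\alpha(x_{i,s}),
\]
and at least a quarter of the members of $\cH[A]$ avoid any two given points outside $A$.

As in \cite[Lemma~4.3]{YCW}, order $Q^*$ so that its $\alpha$-values are $\alpha_1\ge\dots\ge\alpha_K$. The first $a$ points form an initial set $Z_a$, and $S_a=|\cH[Z_a]|$ is the largest value of $|\cH[A]|$ with $|A|=a$. For $x\in Z_{t+2}$, let $\beta(x)$ be the $\alpha$-value of the last point of $Z_{t+2}$ in the part containing $x$. Thus $|\cH[Z_{t+2}-x]|=S_{t+2}/\beta(x)$. Define
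\[
\Psi=\sum_{x\in Z_{t+1}}\frac1{\beta(x)}>2t,\qquad \Lambda=\alpha_{t+3}\alpha_{t+4}\Psi,\qquad M=1+\alpha_{t+3}\Psi.
\]

\begin{lemma}\label{lem:Lambda}
If $\Lambda>72$, then $|\cA_2(Z_{t+4})|>\max\{S_t,H^\times\}$.
\end{lemma}

\begin{proof}
Note that $\Psi>72/\alpha_{t+2}^2$. We first bound $|\cA_1(Z)|\le\sum_{x\in Z}|\cH[Z-x]|$ for an arbitrary $(t+2)$-set $Z$, which we may take to be initial. Put $c_i=|Z_{t+2}\cap X_i|$. If $|Z_i|>c_i=k_i$ for some $i$, then $\alpha_{t+2}\le1/(N_i+1)$, and the sum is at most $(k_i+1)S_{t+1}\le S_{t+2}/\alpha_{t+2}^2$.

Otherwise take a bijection $\phi\colon Z\to Z_{t+2}$ fixing the common points, and let $\phi(x)\in X_i$. If $Z-x$ has fewer than $c_i$ points in $X_i$, then $|\cH[Z-x]|\le S_{t+2}/\beta(\phi(x))$. If not, then $|Z_i|>c_i$, so $c_i<k_i$ and $\beta(\phi(x))\le2\alpha_{t+2}$. In that case $|\cH[Z-x]|\le S_{t+1}\le2S_{t+2}/\beta(\phi(x))$. The sum is thus at most $2S_{t+2}(\Psi+1/\alpha_{t+2})$.

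Every $\cH^\times(T,Y)$ is contained in $\cH[T]\cup\cA_1(Z)$ for some $Z$, and $S_t\le S_{t+2}/\alpha_{t+2}^2$. Hence $\max\{S_t,H^\times\}\le3S_{t+2}\Psi$. On the other hand, count the sets that miss exactly two points of $Z_{t+4}$, both in $Z_{t+1}$. This gives
\[
|\cA_2(Z_{t+4})|\ge\sum_{\{x,x'\}\subseteq Z_{t+1}}\frac{S_{t+4}}{8\beta(x)\beta(x')}\ge\frac{S_{t+4}\Psi(\Psi-1/\alpha_{t+2})}{16}\ge\frac{\Lambda}{24}S_{t+2}\Psi.\qedhere
\]
\end{proof}

\subsection{Exceptional families are Frankl families}

Let $\cF$ be the family of Section~\ref{sec:support}, and put $U=Q\cup Z_{t+3}\subseteq Q^*$.

\begin{lemma}\label{lem:U}
If $\Lambda\le72$, then $|U|\le t+O(M)$.
\end{lemma}

\begin{proof}
Put $\varepsilon=\alpha_{t+4}$. Then $\varepsilon=O(t^{-1/2})$ and $\varepsilon t\le\varepsilon\Psi\le M$. Points of $Q^*\setminus Z_{t+3}$ have $q\le2\varepsilon$. Since $\beta(x)\le q(x)$,
\begin{equation}\label{eq:low}
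|\{x\in Z_{t+3}:q(x)\le48\varepsilon\}|\le2+48\varepsilon\Psi=O(M).
\end{equation}
Call $X_i$ \emph{dense} if $n_i<3k_i$, and \emph{sparse} otherwise. In a sparse part, $q(y_i)\ge\tau_i/2$.

Let $L$ consist of the points of $Q^*$ in dense parts with $N_i\ge1/(8\varepsilon)$. In such a part $k_i$ is large, and the first $\lfloor k_i/2\rfloor$ points have $q\ge1/4$. So at least $k_i/3$ of its points lie in $Z_{t+1}$. Its last point in $Z_{t+3}$ has $\alpha$-value at most $8\varepsilon$, so $\beta\le16\varepsilon$ on this part. Hence $|L|\le48\varepsilon\Psi=O(M)$. In all other dense parts, $q>8\varepsilon$ everywhere.

Let $\tau_0=\min_i\tau_i$. If $\tau_0>4\varepsilon$, then $Q\setminus Z_{t+3}\subseteq L$, and we are done. Assume that $\tau_0\le4\varepsilon$. Lemma~\ref{lem:tau} and \eqref{eq:low} give $|Z_{t+3}\setminus Q|=O(M)$, so it remains to bound $|Q|$.

Among the indices with $y_j\notin C$, choose one with $\tau=\tau_j$ smallest. Suppose that $\tau>2\tau_0$. Then $\tau_0$ is attained at a point of $C$, and every sparse part meeting $Q\setminus C$ has $q(y_i)>\tau_0$. Proposition~\ref{prop:heavy}(iv) gives $|Q\setminus C|\le|L|+1$, as required.

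We may thus assume that $\tau\le8\varepsilon$. Let $D$ consist of $C$ and the points that are heavy with respect to $y_j$. By Proposition~\ref{prop:heavy}(ii) and (iii), $|D|\le t+O(M)$. Put $D'=\{x\in D:q(x)\le6\tau\}$.

Consider a part disjoint from $L$ in which $Q_i-y_j\not\subseteq D$. It is sparse, and $\tau_i\ge\tau$. Each $x\in(Q_i-y_j)\setminus D$ has $q(y_i)q(x)<\tau^2$, and hence $q(x)<2\tau$. We claim that there are at most $2|D'_i|$ such points. If $q\le6\tau$ throughout the part, this follows from Lemma~\ref{lem:many}. Otherwise the numbers $N_iq(x)$ with $x\in Q_i-y_j$ are consecutive positive integers running from below $2\tau N_i$ to above $6\tau N_i$. Fewer than $2\tau N_i$ of them lie below $2\tau N_i$, and at least $2\tau N_i$ lie in $[2\tau N_i,6\tau N_i]$. The claim follows.

By this argument and Lemma~\ref{lem:tau}, every point of $Z_{t+3}\setminus L$ with $q>6\tau$ lies in $D\setminus D'$. Thus $|D\setminus D'|\ge t-O(M)$ by \eqref{eq:low}, and so $|D'|=O(M)$. Finally, $|Q|\le1+|L|+|D|+2|D'|\le t+O(M)$.
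\end{proof}

The next proof uses Kleitman's theorem \cite{Kle}: if $\ell>2j$, a family of subsets of $[\ell]$ with all symmetric differences of size at most $2j$ has at most $\sum_{i\le j}\binom\ell i$ members. The choice of the set $J$ below is the standard way of extracting a spread subfamily; see \cite{ALWZ,KZ}.

\begin{proposition}\label{prop:Frankl}
If $\Lambda\le72$, then $\cF=\cA_r(Z)$ for some $r\ge2$ and $Z\subseteq Q$.
\end{proposition}

\begin{proof}
In this proof, the traces $\cG$ and the weights $w$ are taken on $U$ instead of $Q$. Then $\cG$ is still a $t$-intersecting upset with no $t$-set and at most one $(t+1)$-set. Put
\[
\theta=\min\{\alpha_{t+3},2\alpha_{t+4}\},\qquad W=S_{t+2}/\alpha_{t+3}.
\]
Then $\theta=O(t^{-1/2})$ and $\theta M=O(1)$. Let $\lambda_x=\min\{1,2\alpha_{t+3}/\beta(x)\}$ for $x\in Z_{t+1}$, and let $\lambda_x=1$ elsewhere in $U$. By Lemma~\ref{lem:U}, $\sum_x\lambda_x=O(M)$. Write $\pi(A)=\prod_{x\in A\sd Z_{t+3}}\lambda_x$.

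\smallskip\noindent\emph{Step 1: the weight of each level.}
Suppose that $A\subseteq U$ arises from $Z_{t+3}$ by deleting $z$ points and adding $b$ others. We claim that
\begin{equation}\label{eq:tangent}
w(A)\le|\cH[A]|\le S_{t+3}\,\theta^b\alpha_{t+3}^{-z}\,\pi(A)=W\theta^b\alpha_{t+3}^{2-z}\,\pi(A).
\end{equation}
In a part with additions only, each addition contributes a factor of at most $\theta$. In a part with deletions only, deleting $x$ contributes at most $\lambda_x/\alpha_{t+3}$. A part with both contains consecutive points inside and outside $Z_{t+3}$. This forces $\theta=\alpha_{t+3}$, and $\lambda_x=1$ on that part. Its total factor is at most $\alpha_{t+3}$ raised to the net change in size. This proves \eqref{eq:tangent}.

Call $A$ \emph{outer} if $z\ge2$, and let $\cG_j$ consist of the outer traces of size $t+j$. Since $j=3+b-z$,
\begin{equation}\label{eq:outer}
w(A)\le W\theta^{j-1}\pi(A)\qquad(A\in\cG_j).
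\end{equation}
Choose $V\subseteq U$ by including each $x$ independently with probability $\lambda_x$. Then $\pi(\cG_j)$ is the expected number of $A\in\cG_j$ with $A\sd Z_{t+3}\subseteq V$. Members of $\cG_j$ differ in at most $2j$ points, so Kleitman's theorem gives
\[
\pi(\cG_j)\le\mathbb E\sum_{i\le j}\binom{|V|+2j+1}i\le\sum_{i\le j}\frac{(\sum_x\lambda_x+2j+1)^i}{i!}\le\bigl(O(M/j+1)\bigr)^j.
\]
Hence $w(\cG_j)=O(2^{-j}W\theta M^2)$ for $j\ge2$.

The family $\cA_1(Z_{t+2})$ contains all members of $\cH$ missing at most one point of $Z_{t+3}$. It also contains, for each $x\in Z_{t+2}$, those meeting $Z_{t+3}$ in $Z_{t+2}-x$. The latter sets number at least $S_{t+1}-2S_{t+2}+S_{t+2}\Psi/4$ in total. Since $\cF$ is optimal and $w(\cG_1)\le S_{t+1}$,
\[
\sum_{j\ge2}w(\cG_j)\ge\tfrac15S_{t+2}\Psi=\tfrac15W\alpha_{t+3}\Psi.
\]
Thus $\alpha_{t+3}\Psi=O(\theta M^2)$. As $\theta\le\alpha_{t+3}$, we get $t=O(M^2)$, so $M$ is large and the last sum is $\Omega(WM)$. Therefore some $j\ge2$ with $j=O(1)$ has $w(\cG_j)=\Omega(WM)$. Fix this $j$.

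For each $b$, the sets with $z\le1$ have total weight at most $O(WM)\,(O(\theta M))^b/b!$, by \eqref{eq:tangent} and Lemma~\ref{lem:U}. Together with the estimate for outer traces, this gives, for $\ell\ge1$,
\begin{equation}\label{eq:tail}
w(\{G\in\cG:|G|>t+\ell\})=O(2^{-\ell}WM).
\end{equation}

\smallskip\noindent\emph{Step 2: finding the center.}
Fix $A_0\in\cG_j$, and put $R=M^{1/(4j)}$. Choose $J\subseteq U$ to maximize $R^{|J|}w(\cK_J)$, where $\cK_J=\{A\in\cG_j:J\subseteq A\sd A_0\}$. Then $|J|\le2j$ and $w(\cK_J)=\Omega(W\sqrt M)$. Put $Z=A_0\sd J$, so that $A\sd Z=(A\sd A_0)\setminus J$ for $A\in\cK_J$.

Let $\lambda'_x=1$ on $Z_{t+3}\setminus A_0$, and $\lambda'_x=\lambda_x$ elsewhere. Since $|U\setminus A_0|=O(M)$, we have $\sum_x\lambda'_x=O(M)$. Also $\pi(A)\le\prod_{x\in A\sd Z}\lambda'_x$ for $A\in\cK_J$. By \eqref{eq:outer}, the members of $\cK_J$ with $|A\sd Z|<j$ have total weight $O(W)$. By the choice of $J$, the members for which $A\sd Z$ contains a given point have total weight at most $w(\cK_J)/R$. Consequently:
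\begin{itemize}
\item[$(*)$] If $|E|\le R/4$, then at least half the weight of $\cK_J$ is on sets $A$ with $|A\sd Z|\ge j$ and $(A\sd Z)\cap E=\varnothing$.
\end{itemize}

Let $G\in\cG$ with $|G|\le t+R/5$. Every $A\in\cG_j$ satisfies $|G\sd A|\le|G|-t+j$. In particular, $|G\sd Z|\le R/5+3j\le R/4$. Apply $(*)$ with $E=G\sd Z$. For the resulting sets $A$ we have $|G\sd A|\ge|G\sd Z|+j$, and therefore
\begin{equation}\label{eq:ball}
|G\sd Z|\le|G|-t.
\end{equation}
This applies to the sets $A$ in $(*)$ themselves, so they have $|A\sd Z|=j$. It follows that $|Z|=t+2r$ with $r=|Z\setminus A|\ge0$. Now \eqref{eq:ball} says that $G$ belongs to
\[
\cB=\{G\subseteq U:|G\cap Z|\ge t+r,\ |G|>t\}.
\]
Lemma~\ref{lem:adm} gives $w(\cB)\le w(\cG)$. By \eqref{eq:tail},
\begin{equation}\label{eq:small}
w(\cB\setminus\cG)\le w(\cG\setminus\cB)=O(2^{-R/5}WM).
\end{equation}

\smallskip\noindent\emph{Step 3: the exact structure.}
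Suppose that $r=0$ or $\cG\not\subseteq\cB$. We find, for sets $A$ carrying half the weight of $\cK_J$, sets $A'\in\cB\setminus\cG$ with $A\cap Z\subseteq A'\subseteq A$.

If $r=0$, use $(*)$ with $E=\varnothing$. At most one of the $j\ge2$ sets $Z+x$ with $x\in A\setminus Z$ lies in $\cG$, and we take another one as $A'$. If $r\ge1$, pick $G\in\cG\setminus\cB$ and use $(*)$ with $E=Z\setminus G$. This is allowed because $|E|\le|J|+|A_0\setminus G|\le3j$. The set $A'=A\cap Z\in\cB$ then meets $G$ in $|G\cap Z|-r<t$ points, so $A'\notin\cG$.

Each $A'$ arises from $O(M^j)$ sets $A$, since $|U\setminus Z|=O(M)$. Adding a point of $U_i$ to a subset of $U$ multiplies $w$ by at most $N_i/(N_i-|U_i|+1)\le|U|=O(M^2)$. Therefore $w(\cB\setminus\cG)=\Omega(WM^{-3j})$. For large $M$, this contradicts \eqref{eq:small}.

Hence $r\ge1$ and $\cG\subseteq\cB$, so $\cF=\cA_r(Z)$. We have $r\ge2$ because $\cF$ is exceptional, and $Z\subseteq Q$ because membership in $\cF$ depends only on the intersection with $Q$.
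\end{proof}

\subsection{Proofs of the remaining results}

\begin{proof}[\bf Proof of Theorem~\ref{thm:range}]
Assume that \eqref{eq:HM} holds for all nontrivial Frankl families. By Proposition~\ref{prop:two}, it suffices to rule out the family $\cF$ of Section~\ref{sec:support}. A family with more than $S_t$ members is nontrivial, so Lemma~\ref{lem:Lambda} gives $\Lambda\le72$. By Proposition~\ref{prop:Frankl}, $\cF$ is a Frankl family. Since $|\cF|\ge H^\times$, our assumption gives $\cF=\cH^\times(T,Y)$ for a feasible pair. That family has at least two generators of size $t+1$, a contradiction. The converse is immediate.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:linear}(ii)]
Again suppose that $\cF$ exists. Since $\beta(x)\ge\alpha_{t+3}$, we have $\Lambda\le(t+1)\alpha_{t+4}<2$. Hence $\cF=\cA_r(Z)$ with $r\ge2$ and $Z\subseteq Q$. Fix any $y=y_j$. As $\cP\ne\varnothing$, the point $y$ lies in $Z$, and each member of $\cP$ misses exactly $r$ points of $Z-y$. The members missing a given point of $Z-y$ form an independent set. Summing \eqref{eq:drop} over these $t+2r-1$ sets gives
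\[
\varrho_j\ge\frac r{t+r-1}\ge\frac2{t+1}>\frac{k_j}{N_j}\ge\tau_j.
\]
This contradicts Lemma~\ref{lem:tau}.
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{cor:EKR}]
Necessity is clear. For sufficiency, suppose that some maximum $t$-intersecting family is nontrivial. Then all optimal families are maximum, and by hypothesis none is a Frankl family. Lemma~\ref{lem:Lambda} and Proposition~\ref{prop:Frankl} show that no exceptional family exists.

By Proposition~\ref{prop:two}, a shifted optimal family equals $\cH^\times(T,Y)$ and has support $T\cup Y$. Here $|Y|\ge3$, since otherwise it is $\cA_1(T\cup Y)$. The set $T$ is initial, being the intersection of all generators of size $t+1$. So some $y_j$ lies in $Y$. For this point, the members of $\cP$ containing $T$ form an independent set, and so do the others. Lemma~\ref{lem:bip} produces a larger $t$-intersecting family, a contradiction.
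\end{proof}

\end{document}
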